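# Accelerated mirror descent without the generalized Cauchy–Schwarz condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Luo, Wei, Xu and Yao proved an accelerated linear rate for mirror descent under a generalized Cauchy–Schwarz (GCS) condition coupling the objective and the kernel. We prove an accelerated rate under a strictly weaker hypothesis. In particular, for every strictly convex polynomial kernel of degree $p$, relative smoothness and relative strong convexity alone give complexity $O(p^2\sqrt{L/\mu}\,\log(1/\varepsilon))$. The constant is independent of the dimension, the coefficients and the starting point. We also characterize the separable kernels with positive second derivative that admit dimension-free acceleration. The logarithmic barrier is not one of them: we prove an $\Omega(T^{-3/2})$ lower bound for it.

## 1. Setting and previous results

Let $X\subseteq\mathbb R^n$ be convex. Objectives and kernels are $C^1$ on an open set containing $X$. Convexity and inequalities are meant on $X$. Write
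$$D_\phi(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle .$$
The objective $f$ attains its minimum $f^\star$ over $X$ at $x^\star$. The kernel (mirror function) $\phi$ is strictly convex and known to the method. Complexity counts calls to the oracle $(f,\nabla f)$. The basic assumption is
$$\mu D_\phi\le D_f\le LD_\phi .\tag{A1}$$
When $\mu>0$, put $\kappa=L/\mu$.

**Under (A1) alone.** Mirror descent has rate $(1-1/\kappa)^k$, and error $LD_\phi(x^\star,x_0)/T$ after $T$ steps when $\mu=0$ [2, 3]. The latter is optimal for an adversarially chosen kernel [4]. Aguirre and Ostrovskii [5] proved an $\Omega(L/T)$ lower bound for Shannon entropy on the simplex. They left other specific kernels open, notably the logarithmic barrier.

**Under GCS.** Chen et al. [1] assume that $h=f-\mu\phi$ is convex and that, for all $x,x',z,z'$,
$$|\langle\nabla h(x')-\nabla h(x),z'-z\rangle|\le2\sqrt{C\,D_h(x',x)\,D_\phi(z',z)}.\tag{GCS}$$
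Their main theorem gives iterates satisfying
$$D_h(x_k,x^\star)+\mu D_\phi(x^\star,z_k)=O\big((1+\sqrt{\mu/C})^{-k}\big).\tag{1}$$

**Under other conditions.**

- Hanzely, Richtárik and Xiao [6] obtain error $O(LD_\phi(x^\star,x_0)T^{-\gamma})$ under the triangle scaling inequality
$$D_\phi((1-\theta)x+\theta z',(1-\theta)x+\theta z)\le\theta^\gamma D_\phi(z',z).$$
- The adaptive methods of [6, 7, 9] have bounds in terms of parameters accepted during the run. See also [10].
- Scieur [8] obtains complexity $O(\rho^2\sqrt\kappa\log(1/\varepsilon))$ from some iteration onward. Here $\rho^2$ bounds the ratios of Hessians of $\phi^*$ over the regions visited in each iteration.

GCS, triangle scaling and the bound $\rho$ all compare curvature at two different points. This is restrictive. For $C^2$ functions on $\mathbb R^n$, Lemma 6 below shows that GCS forces
$$\nabla^2h(x)\preceq C\nabla^2\phi(z)\quad\text{for all }x,z.$$
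So $\nabla^2h$ must be bounded, and global GCS fails in the quartic experiment of [1]. For $\phi=\|x\|_4^4$, it forces $h$ to be affine. Triangle scaling on $\mathbb R^n$ likewise forces $\nabla^2\phi$ to be bounded.

Restricting to a sublevel set does not give uniform constants either. The Hessian ratios of $\|x\|_4^4$ are unbounded near every point with a zero coordinate. For general polynomial kernels, the best previous uniform bound I know of is the unaccelerated $O(\kappa\log(1/\varepsilon))$.

## 2. Results

**Definition.** Let $K\ge2$. A convex $C^3$ function $\psi$ is *$K$-regular* if, whenever $x,x+v\in X$,
$$\nabla^2\psi(x)[v,v]\le K\,D_\psi(x+v,x),\tag{R2}$$
$$|\nabla^3\psi(x)[v,v,v]|\le K^2D_\psi(x+v,x).\tag{R3}$$

These conditions involve only the kernel, one line at a time. They allow singular and unbounded Hessians.

**Theorem 1.** Let $0<\mu\le L$ and $C\geq 0$. Suppose $f=f_1+f_2$ and $\phi=\phi_1+\psi$, where $\phi_1,\psi$ are convex and:

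- **(a)** $h_1=f_1-\mu\phi_1$ is convex, and $(h_1,\phi_1)$ satisfies (GCS) with constant $C$;
- **(b)** $\mu D_\psi\le D_{f_2}\le LD_\psi$, and $\psi$ is $K$-regular.

Either pair $(f_1,\phi_1)$ or $(f_2,\psi)$ may be zero. Choose $\theta\in(0,1)$ with $C\theta^2\le\mu(1-\theta)$ and, unless $\psi=0$, with $\theta\le1/(6K\sqrt\kappa)$. Put
$$r=\mu\phi_1+\tfrac\mu2\psi,\qquad h=f-r.$$
Starting from $z_0=x_0\in X$, iterate
$$\begin{aligned}
y_k&=(1-\theta)x_k+\theta z_k,\\
z_{k+1}&=\arg\min_{w\in X}\Big\{\theta\langle\nabla h(y_k),w\rangle+\theta r(w)+(1-\theta)D_r(w,z_k)\\
&\hspace{7em}+LD_\psi\big((1-\theta)x_k+\theta w,\,y_k\big)\Big\},\\
x_{k+1}&=(1-\theta)x_k+\theta z_{k+1}.
\end{aligned}\tag{2}$$
The minimizers exist if $X$ is closed; otherwise assume that they exist. Then, for all $k\ge0$,
$$f(x_k)-f^\star+D_r(x^\star,z_k)\le(1-\theta)^k\big[f(x_0)-f^\star+\mu D_\phi(x^\star,x_0)\big].$$

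With $f_2=\psi=0$, the hypotheses are those of [1]. Taking $C\theta^2=\mu(1-\theta)$ gives
$$(1-\theta)^{-1}=1+\sqrt{\frac{\mu}{C(1-\theta)}}>1+\sqrt{\frac\mu C}.$$
Since $f(x)-f^\star\ge D_h(x,x^\star)$, this recovers (1) with a slightly better factor. In that case (2) is the classical similar-triangles method [11, 12]. The new content is part (b), which requires no coupling beyond (A1).

**Corollary 2 (polynomial kernels).** A strictly convex polynomial $\phi$ of degree $p$ on $\mathbb R^n$ is $K$-regular with $K=4(p-1)^2$. If $p=4$, one may take $K=6$.

Let $X$ be closed and let $f$ be any function satisfying (A1). If $\mu>0$, then (2) with $\psi=\phi$ and $\theta=1/(6K\sqrt\kappa)$ gives
$$f(x_k)-f^\star+\tfrac\mu2D_\phi(x^\star,z_k)\le\Big(1-\frac1{6K\sqrt\kappa}\Big)^k\big[f(x_0)-f^\star+\mu D_\phi(x^\star,x_0)\big].$$
If $\mu=0$, then $T$ oracle calls suffice for error $O\big(p^4\log^2p\cdot LD_\phi(x^\star,x_0)/T^2\big)$.

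This covers $\frac14\|x\|_2^4+\frac12\|x\|_2^2$, even powers $\|x\|_p^p$, their Schatten-norm analogues, and sums of such kernels. The order $\sqrt\kappa$ is optimal already for the Euclidean kernel.

For separable kernels, (R2) alone is necessary and sufficient. Let $I$ be an open interval, let $\varphi\in C^2(I)$ be strictly convex, and put
$$\phi(x)=\sum_{i=1}^n\varphi(x_i),\qquad K(\varphi)=\sup_{a\ne b}\frac{\varphi''(a)(b-a)^2}{D_\varphi(b,a)}\in[2,\infty].$$

**Theorem 3 (characterization).** Suppose $\varphi''>0$. The following are equivalent. The constants in (ii) and (iii) must be uniform over $n$, closed convex sets $X\subseteq I^n$, starting points $x_0\in X$, and the parameters in (A1).

- **(i)** $K(\varphi)<\infty$.
- **(ii)** For some $B\ge1$, a deterministic method halves $f(x_0)-f^\star$ within $B\sqrt\kappa$ calls, for every $f$ satisfying (A1) with $\mu>0$.
- **(iii)** For some $B'$ and every $T\geq1$, a deterministic method has error at most $B'LD_\phi(x^\star,x_0)/T^2$ after $T$ calls, for every $f$ satisfying (A1) with $\mu=0$ and every minimizer $x^\star$.

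One may take $B=7K(\varphi)^2$ and $B'=400B^2$. Necessarily $B'\ge K(\varphi)/1280$. The implications (i)⇒(ii)⇒(iii) need only strict convexity of $\varphi$.

For example, $K(|t|^p)<\infty$ for every real $p\ge2$. By homogeneity it suffices to take $a=1$, and the ratio is then continuous in $b$, tends to $2$ as $b\to1$, and is bounded at infinity. On the other hand, $K(\varphi)=\infty$ for $t\log t$, $-\log t$ and $e^t$. For those kernels, some further assumption, such as GCS, is unavoidable.

Necessity follows from a lower bound that holds without constraints and for randomized methods.

**Theorem 4 (lower bound).** Suppose $\varphi''>0$. Fix distinct $a,b\in I$, an integer $T\ge1$ and $L>0$. Put
$$\delta=\frac1{20(T+2)},\qquad m=(b-a)^2\min_{0\le t\le1}(t+\delta)\,\varphi''(a+t(b-a)).$$
There are $n=O(T^4)$ and $x_0$ with the following property. For every randomized method that makes $T$ calls anywhere in $\mathbb R^n$ and outputs $\hat x$, there is a convex $f\in C^1(\mathbb R^n)$ with $L\phi-f$ convex on $I^n$ and with a global minimizer $x^\star$ such that
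$$D_\phi(x^\star,x_0)\le(T+1)D_\varphi(b,a),\qquad \mathbb E f(\hat x)-f^\star\ge Lm/64 .$$
All coordinates of $x_0$ and $x^\star$ lie between $a$ and $b$.

**Corollary 5.**

1. For the logarithmic barrier on the positive orthant, the worst-case error is $\Omega(LD_\phi(x^\star,x_0)T^{-3/2})$. Thus there is no dimension-free $O(T^{-2})$ rate in the case left open in [5].
2. For $\varphi''(t)=t^{\gamma-2}$ on $(0,\infty)$ with $1<\gamma<2$, the rate $T^{-\gamma}$ of [6] is optimal.
3. For each even $p$, some separable polynomial kernel of degree $p$ requires $B=\Omega(p)$ in Theorem 3(ii).

**Scope.** These are oracle complexity results. The subproblem in (2) uses only the kernel and one gradient of $f$, but it is generally not a single evaluation of $\nabla\phi^*$. When $X=\mathbb R^n$ and $\psi=\phi$, it splits into scalar equations for separable kernels and is two-dimensional for radial kernels.

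I do not determine the exact power of $p$ or the exact exponent for the logarithmic barrier. I also do not know whether (R3) can be dropped for nonseparable kernels.

## 3. Proof of Theorem 1

The usual analysis bounds the curvature of $f$ at $y_k$ by that of the kernel at $z_k$. Method (2) avoids this comparison by putting the curvature at $y_k$ into the proximal term. The contracted argument in that term is reminiscent of [13].

The proximal function now changes from step to step. We show that the change costs order $LK^2\theta^3$, while strong convexity supplies slack of order $\mu\theta$.

We use the inequalities of A. and V. Markov. For a polynomial $q$ of degree at most $d$, in the supremum norm on $[0,1]$,
$$\|q'\|\le2d^2\|q\|,\qquad\|q''\|\le\tfrac43d^2(d^2-1)\|q\|.\tag{3}$$

**Lemma 6.** If $h_1$ is convex and $(h_1,\phi_1)$ satisfies (GCS), then
$$D_{h_1}(y+\theta(w-z),y)\le C\theta^2D_{\phi_1}(w,z)$$
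whenever $\theta>0$ and the four points lie in $X$.

*Proof.* Let $P(t)=D_{h_1}(y+t(w-z),y)$. By (GCS), $P'(t)\le2\sqrt{CP(t)D_{\phi_1}(w,z)}$. Hence $(\sqrt{P+\epsilon})'\le\sqrt{CD_{\phi_1}(w,z)}$ for every $\epsilon>0$. Integrate over $[0,\theta]$ and let $\epsilon\to0$. ∎

**Lemma 7 (moving the base point).** Let $\psi$ be $K$-regular and $0<\theta\le1/(6K)$. Let $x,z,u\in X$, and put $d=u-z$ and $y=(1-\theta)x+\theta z$. If $x+\theta d\in X$, then
$$D_\psi(y+\theta d,y)\le(1-\theta)D_\psi(x+\theta d,x)+16K^2\theta^3\big[D_\psi(u,y)+D_\psi(z,x)\big].$$

*Proof.* Note that $\theta\le1/12$. Consider the parallelogram
$$w(s,\tau)=x+s(z-x)+\tau d,\qquad 0\le s,\tau\le\theta.$$
Its vertices are $x$, $y$, $x+\theta d$ and $(1-\theta)x+\theta u$, so it lies in $X$. Define
$$S(w)=D_\psi(u,w)+D_\psi(z,w).$$

*Step 1: bounding $S$.* Let $\langle\cdot,\cdot\rangle_w$ be the semidefinite form $\nabla^2\psi(w)$. Put $\alpha=u-w$ and $\beta=z-w$. By (R2) and differentiation in a direction $v$,
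$$\|\alpha\|_w^2+\|\beta\|_w^2\le KS(w),\qquad \partial_vS(w)=-\langle v,\alpha+\beta\rangle_w .$$
Since $d=\alpha-\beta$, we get $\partial_dS=\|\beta\|_w^2-\|\alpha\|_w^2\le KS$.

On the edge $\tau=0$ we have $z-x=\beta/(1-s)$, so
$$|\partial_{z-x}S|\le\frac{\|\beta\|_w^2+\|\alpha\|_w\|\beta\|_w}{1-s}\le2KS .$$
Apply Grönwall's inequality from $y$ along this edge, and then in direction $d$. On the whole parallelogram,
$$S(w)\le e^{3K\theta}S(y)\le\bar S:=e^{1/2}S(y).$$
In particular, $\|d\|_w^2\le2K\bar S$.

*Step 2: a mixed third derivative.* Fix $w=w(s,\tau)$ and consider the cubic polynomial
$$c(\sigma)=\nabla^3\psi(w)[z+\sigma d-w]^3.$$
For $\sigma\in[0,1]$, (R3) and convexity of $D_\psi(\cdot,w)$ give
$$|c(\sigma)|\le K^2D_\psi(z+\sigma d,w)\le K^2\bar S.$$
By (3), $|c''(\tau)|\le96K^2\bar S$. Since $z+\tau d-w=(1-s)(z-x)$,
$$c''(\tau)=6(1-s)\nabla^3\psi(w)[z-x,d,d].$$
Therefore $\nabla^3\psi(w)[z-x,d,d]\le\frac{192}{11}K^2\bar S$.

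*Step 3: integration.* Put
$$g(s)=D_\psi(w(s,\theta),w(s,0))=\int_0^\theta(\theta-\tau)\|d\|_{w(s,\tau)}^2\,d\tau .$$
Step 2 gives $g(\theta)-g(0)\le\frac{96}{11}K^2\theta^3\bar S$. Step 1 gives $\theta g(0)\le K\theta^3\bar S\le\frac12K^2\theta^3\bar S$. As $(\frac{96}{11}+\frac12)e^{1/2}<16$,
$$g(\theta)-(1-\theta)g(0)\le16K^2\theta^3S(y).$$
Finally, $D_\psi(z,y)\le D_\psi(z,x)$, because $y$ lies on the segment from $x$ to $z$. ∎

**Proof of Theorem 1.** Write $u=x^\star$. Drop the index $k$ and denote $k+1$ by a superscript $+$. For $w\in X$, let $w_\theta=(1-\theta)x+\theta w$. Let $\ell$ be the linearization of $h$ at $y$. Up to a constant, the objective in (2) is
$$J(w)=\theta\ell(w)+\theta r(w)+(1-\theta)D_r(w,z)+LD_\psi(w_\theta,y).$$

Since $h=h_1+f_2-\frac\mu2\psi$,
$$\tfrac\mu2D_\psi\le D_h\le D_{h_1}+LD_\psi.$$
We have $w_\theta-y=\theta(w-z)$ and $\ell(x)\le h(x)$. Lemma 6 and $C\theta^2\le\mu(1-\theta)$ therefore give
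$$h(w_\theta)\le(1-\theta)h(x)+\theta\ell(w)+(1-\theta)D_r(w,z)+LD_\psi(w_\theta,y).$$
Also,
$$r(w_\theta)=(1-\theta)r(x)+\theta r(w)-(1-\theta)D_r(x,w_\theta)-\theta D_r(w,w_\theta).$$
Adding these and using $D_r\ge\frac\mu2D_\psi\ge0$, we obtain
$$f(w_\theta)+\tfrac{\theta\mu}2D_\psi(w,w_\theta)\le(1-\theta)f(x)+J(w).\tag{4}$$
If $X$ is closed, then $f$ is coercive on $X$, since it is strictly convex and has a minimizer. By (4), $J$ is coercive too, so $z^+$ exists.

Optimality of $z^+$ gives $J(z^+)+D_J(u,z^+)\le J(u)$. Moreover,
$$\ell(u)+r(u)=f^\star-D_h(u,y)\le f^\star-\tfrac\mu2D_\psi(u,y).$$
Hence
$$\begin{aligned}
&J(z^+)+D_r(u,z^+)+LD_\psi(u_\theta,x^+)\\
&\qquad\le\theta f^\star-\tfrac{\theta\mu}2D_\psi(u,y)+(1-\theta)D_r(u,z)+LD_\psi(u_\theta,y).
\end{aligned}\tag{5}$$

Define
$$G_k=D_\psi(x_k+\theta(u-z_k),x_k),$$
$$E_k=f(x_k)-f^\star+D_r(u,z_k)+LG_k+\tfrac{\theta\mu}2D_\psi(z_k,x_k).$$
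Observe that
$$u_\theta=x^++\theta(u-z^+)=y+\theta(u-z).$$
Together with $z_0=x_0$, this shows that $x_k+\theta(u-z_k)\in X$ for all $k$. Combining (4) at $w=z^+$ with (5) gives
$$E_{k+1}\le(1-\theta)\big[f(x)-f^\star+D_r(u,z)\big]+LD_\psi(u_\theta,y)-\tfrac{\theta\mu}2D_\psi(u,y).\tag{6}$$
If $\psi=0$, this finishes the proof.

Otherwise $16LK^2\theta^2\le\frac49\mu\le(1-\theta)\frac\mu2$, so Lemma 7 yields
$$LD_\psi(u_\theta,y)\le(1-\theta)\Big(LG_k+\tfrac{\theta\mu}2\big[D_\psi(u,y)+D_\psi(z,x)\big]\Big).$$
Substituting in (6) gives $E_{k+1}\le(1-\theta)E_k$.

Finally, Lemma 7 with $x=z=x_0$ gives $LG_0\le\frac49\mu D_\psi(u,x_0)$. Hence $E_0\le f(x_0)-f^\star+\mu D_\phi(u,x_0)$. ∎

## 4. Polynomial kernels and the convex case

**Lemma 8.** Let $\psi$ be convex and $C^2$, and suppose it satisfies (R2). Then
$$D_\psi(u,x)\le(K-1)D_\psi(x,u).$$
Moreover, $Q(t)=D_\psi(u,u+tv)$ is nondecreasing and $Q(t)/t^K$ is nonincreasing, for $t>0$ with $u+tv\in X$.

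*Proof.* Let $P(t)=D_\psi(u+tv,u)$, so that $Q=tP'-P$. Condition (R2) at the base point $u+tv$ reads
$$0\le tQ'=t^2P''\le KQ.$$
This gives both monotonicity claims. It also gives $P''\le K(P/t)'$. Take $v=x-u$ and integrate over $(0,1]$ to obtain $P'(1)\le KP(1)$. Thus $Q(1)\le(K-1)P(1)$. ∎

The next lemma is the reduction of Allen-Zhu and Hazan [14], written for Bregman divergences.

**Lemma 9.** Fix $\phi$ and a closed $X$. Suppose that, under (A1) with $\mu>0$, the objective gap can always be halved in $B\sqrt\kappa$ calls, where $B\ge1$. Then, under (A1) with $\mu=0$, error $400B^2LD_\phi(x^\star,x_0)/T^2$ is attainable in $T$ calls.

*Proof.* Put
$$R=D_\phi(x^\star,x_0),\qquad \mu_j=2^{-j}L,\qquad F_j=f+\mu_jD_\phi(\cdot,x_0).$$
Each $F_j$ is coercive and has condition number at most $2^{j+1}$. Its minimizer $u_j$ satisfies $D_\phi(u_j,x_0)\le R$, by comparison with $x^\star$. We construct points $v_j$ with
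$$F_j(v_j)-F_j(u_j)\le\mu_jR.$$

Let $v_0$ minimize $f(x_0)+\langle\nabla f(x_0),\cdot-x_0\rangle+2LD_\phi(\cdot,x_0)$. This function lies between $F_0$ and $F_0+LD_\phi(\cdot,x_0)$, so $v_0$ has the required property. Given $v_j$,
$$F_{j+1}(v_j)-F_{j+1}(u_{j+1})\le F_j(v_j)-F_j(u_{j+1})+\mu_{j+1}R\le3\mu_{j+1}R.$$
Two halvings therefore produce $v_{j+1}$.

Now $f(v_j)-f^\star\le F_j(v_j)-F_j(x^\star)+\mu_jR\le2\mu_jR$. Reaching $v_j$ costs at most
$$1+2B\sum_{i=1}^j2^{(i+1)/2}\le10B\,2^{j/2}$$
calls. Take the largest $j\geq0$ with $10B\,2^{j/2}\le T$, or $j=0$ if there is none. Then $2^{-j}\le200B^2/T^2$. ∎

**Proof of Corollary 2.** Fix $x,v$. The polynomial $q(t)=\nabla^2\phi(x+tv)[v,v]$ is nonnegative, and
$$D:=D_\phi(x+v,x)=\int_0^1s(t)\,dt,\qquad s(t)=(1-t)q(t).$$
We must show $q(0)\le KD$ and $|q'(0)|\le K^2D$.

The degree of $s$ is at most $d=p-1$. Let $M=\max_{[0,1]}s$. By (3), $|s'|\le2d^2M$. Integrating over an interval of length $1/(2d^2)$ adjacent to a maximizer gives $D\ge M/(4d^2)$. Thus
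$$q(0)\le4d^2D,\qquad |q'(0)|=|s'(0)+s(0)|\le(2d^2+1)M\le16d^4D.$$

If $p=4$, write $q=\alpha+\beta t+\gamma t^2$. Then $|\beta|\le2\sqrt{\alpha\gamma}$ and $12D=6\alpha+2\beta+\gamma$. The inequality $4\alpha+\gamma\ge2|\beta|$ gives $\alpha\le6D$. The inequality $6\alpha+\gamma\ge\sqrt6|\beta|$ gives $|\beta|\le12D/(\sqrt6-2)\le36D$.

The linear rate now follows from Theorem 1 with $f_1=\phi_1=0$.

For $\mu>0$, Lemma 8 and $\mu D_\phi(x_0,x^\star)\le f(x_0)-f^\star$ show that the bracket in Theorem 1 is at most $K(f(x_0)-f^\star)$. The gap is therefore halved within $7K\ln(2K)\sqrt\kappa$ calls. Lemma 9 gives the claim for $\mu=0$. ∎

## 5. Separable kernels: sufficiency

We prove (i)⇒(ii) in Theorem 3. The implication (ii)⇒(iii) is Lemma 9. Write $K=K(\varphi)$ and $D=D_\varphi$.

Without (R3), the Hessian may oscillate rapidly. We therefore remember the largest curvature met in each coordinate. This produces a growing diagonal metric, in the spirit of AdaGrad [15].

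**Lemma 10.** For all $c,u,w\in I$,
$$\varphi''(w)(c-u)^2\le2K^4\max\{D(c,u),D(w,u)\}.$$

*Proof.* If $|c-u|\le K|w-u|$, then (R2) and Lemma 8 bound the left side by $K^3D(u,w)\le K^4D(w,u)$.

Otherwise $w$ and $u$ lie on the same side of $c$, and
$$\tfrac12\le\frac{|w-c|}{|u-c|}\le1+\tfrac1K.$$
By (R2) and the monotonicity statements of Lemma 8, the left side is at most
$$4KD(c,w)\le4eKD(c,u)\le2K^4D(c,u).\qquad∎$$

**The method.** Put $c=x_0$, $h=f-\mu\phi$, $N=\lceil2K^2\sqrt\kappa\rceil$ and $A_k=N+k$.

Let $\Gamma_i(t)$ be the maximum of $\varphi''$ between $c_i$ and $t$. Define $\rho_i$ by $\rho_i''=\Gamma_i$ and $\rho_i(c_i)=\rho_i'(c_i)=0$. Let $\ell_j$ be the linearization of $h$ at $y_j$, and set
$$\omega_{k,i}=\max_{j\le k}\Gamma_i(x_{j,i}),\qquad \Lambda_k=\sum_{j<k}(\ell_j+\mu\phi),$$
$$R_k(v)=\frac LN\sum_i\Big[\rho_i(v_i)+\tfrac12\omega_{k,i}(v_i-c_i)^2\Big].$$
For $k=0,\dots,3N-1$, compute
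$$\begin{aligned}
\hat z_k&=\arg\min_X(\Lambda_k+R_k),& y_k&=(A_kx_k+\hat z_k)/A_{k+1},\\
z_{k+1}&=\arg\min_X(\Lambda_{k+1}+R_k),& x_{k+1}&=(A_kx_k+z_{k+1})/A_{k+1}.
\end{aligned}$$
The minimizers exist because $X$ is closed, $\Lambda_k$ is convex, and $R_k$ grows at least quadratically. The method uses $3N\le7K^2\sqrt\kappa$ oracle calls.

**An invariant.** If $s$ lies between $t$ and $t'$, then $\varphi''(s)\le\Gamma_i(t)+\Gamma_i(t')$. With $v=z_{k+1}-\hat z_k$, the bound $D_h\le LD_\phi$ and Taylor's formula therefore give
$$\begin{aligned}
A_{k+1}D_h(x_{k+1},y_k)
&\le\frac L{A_{k+1}}\sum_iv_i^2\int_0^1(1-t)\big[\omega_{k,i}+\Gamma_i(\hat z_{k,i}+tv_i)\big]dt\\
&\le D_{R_k}(z_{k+1},\hat z_k).
\end{aligned}$$
Define
$$U_k=A_kh(x_k)+\mu N\phi(c)+\mu\sum_{j=1}^k\phi(z_j).$$
Then
$$\begin{aligned}
U_{k+1}-U_k&\le\ell_k(z_{k+1})+\mu\phi(z_{k+1})+D_{R_k}(z_{k+1},\hat z_k)\\
&\le\min_X(\Lambda_{k+1}+R_{k+1})-\min_X(\Lambda_k+R_k).
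\end{aligned}$$
The first inequality uses $\ell_k(x_k)\le h(x_k)$. The second uses optimality of $\hat z_k$ and $z_{k+1}$, and $R_{k+1}\ge R_k$.

We have $U_0=Nf(c)$ and $\min_X R_0=0$. Sum the inequalities and evaluate the final minimum at $u=x^\star$, where $\Lambda_{3N}(u)\le3Nf^\star$. This gives
$$W:=U_{3N}-4Nf^\star\le N(f(c)-f^\star)+R_{3N}(u).\tag{7}$$

**The cost of the metric.** Put
$$\Sigma_i=ND(c_i,u_i)+\sum_{j=1}^{3N}D(z_{j,i},u_i).$$
Since $A_kx_k=Nc+\sum_{j=1}^kz_j$,
$$W=4N\big[D_h(x_{3N},u)+\langle\nabla f(u),x_{3N}-u\rangle\big]+\mu\sum_i\Sigma_i\ge\mu\sum_i\Sigma_i .$$

By Jensen's inequality, the interval $\{t:D(t,u_i)\le\Sigma_i/N\}$ contains every $x_{k,i}$. It also contains $c_i$ and $u_i$. Lemma 10 thus bounds both $\omega_{3N,i}(u_i-c_i)^2$ and $2\rho_i(u_i)$ by $2K^4\Sigma_i/N$. Consequently,
$$R_{3N}(u)\le\frac{2K^4L}{N^2}\sum_i\Sigma_i\le\frac W2 .$$
By (7), $W\le2N(f(c)-f^\star)$. Jensen's inequality for $\phi$ gives $W\ge4N(f(x_{3N})-f^\star)$. The gap has been halved. ∎

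## 6. The lower bound

As in [16, 5], each query reveals at most one of a sequence of hidden coordinates. The smoothing in [5] relies on joint convexity of the Kullback–Leibler divergence. Our construction confines all curvature in each coordinate to a compact interval. This makes it work for arbitrary separable kernels and unrestricted queries.

**Proof of Theorem 4.** Use the coordinates $t_j=(x_j-a)/(b-a)$. Put
$$N=T+1,\qquad\Delta=5\delta,\qquad\epsilon=\frac\delta{16N}.$$
Then $(N+1)\Delta=1/4$, and $1/\epsilon$ is an integer.

*Building blocks.* Let $\eta(\xi)$ equal $0$ for $\xi\le1$, $(\xi-1)^2$ for $1\le\xi\le2$, and $2\xi-3$ for $\xi\ge2$. Define the convex function
$$P(\sigma,t)=\max\{\alpha\sigma-\beta t:\ 0\le\alpha\le2,\ \alpha+\alpha^2/4\le\beta\le3\}.$$
It equals $t\,\eta(\sigma/t)$ for $t>0$, and $2\sigma_+-3t$ for $t\le0$. Its slopes in $t$ lie in $[-3,0]$. For $t>0$ it is $C^1$, with $\partial_t^2P\le8/t$. Here and below, second derivatives are meant almost everywhere.

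Set
$$\chi(\sigma,t)=\frac1\delta\int_0^\delta P(\sigma,t-v)\,dv .$$
This function is convex, nonnegative, nondecreasing in $\sigma$ and nonincreasing in $t$. It has four further properties.

- **(P1)** $\chi(\sigma,t)=\chi(0,t)$ for $\sigma\le0$.
- **(P2)** $\chi(\sigma,t)=0$ for $t\ge\delta+\sigma_+$.
- **(P3)** $\partial_\sigma\chi(\sigma,t)=2$ for $\sigma>2t_+$.
- **(P4)** $\partial_t\chi$ is Lipschitz in $t$. Also, $\partial_t^2\chi=0$ for $t<0$, and $\partial_t^2\chi\le15/(t+\delta)$ for $t>0$.

The first three follow directly from the formula for $P$. For (P4), note that $\partial_t\chi=[P(\sigma,t)-P(\sigma,t-\delta)]/\delta$. Use $\partial_t^2\chi\le3/\delta$ when $t\le4\delta$, and $\partial_t^2\chi\le8/(t-\delta)$ otherwise.

*The instance.* Take $N$ blocks of $2N/\epsilon$ coordinates each, so $n=O(T^4)$. Independently choose a uniformly random *hidden* index $j_i$ in block $i$. Put $\sigma_{j_i}(s)=s-i\Delta$, and $\sigma_j(s)=0$ for all other indices. Define
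$$H(s,t)=-s+\sum_{j=1}^n\Big[\chi(\sigma_j(s),t_j)+\epsilon\,\eta\Big(s+\frac{2(t_j-\delta)}\delta\Big)\Big],$$
$$g(t)=\min_{0\le s\le1}H(s,t),\qquad f(x)=\frac{Lm}{16}\,g(t).$$
The starting point has all $t_j=\delta$.

*Relative smoothness.* The function $g$ is convex, by partial minimization.

Fix $s\in[0,1]$. The second derivative of the $j$th $\eta$-term in $t_j$ is supported in $[\delta,2\delta]$. There it is at most $8\epsilon/\delta^2\le1/(t_j+\delta)$. By (P2) and (P4), $H(s,\cdot)$ is therefore separable and $C^{1,1}$, with
$$\partial_j^2H\le\frac{16}{t_j+\delta}\,\mathbf 1_{[0,1]}(t_j).$$
By the definition of $m$, the function $L\phi-\frac{Lm}{16}H(s,\cdot)$ is convex on $I^n$. Taking the maximum over $s$ shows that $L\phi-f$ is convex.

In the same way, $\frac8\delta\|t\|_2^2-g$ is convex on $\mathbb R^n$. As $g$ is also convex, it is $C^1$.

*A minimizer.* The function $H$ is nonincreasing in $t_j$ for $t_j\le\delta$. By (P2), it is nondecreasing for $t_j\ge1$ if $j$ is hidden, and for $t_j\ge\delta$ otherwise.

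Thus $g$ has a global minimizer whose hidden coordinates lie in $[\delta,1]$ and whose other coordinates equal $\delta$. For this minimizer, $D_\phi(x^\star,x_0)\le ND_\varphi(b,a)$.

Taking $s=1$, hidden coordinates equal to $1$, and other coordinates equal to $\delta$ gives
$$\min g\le-1+4N\epsilon/\delta=-3/4 .$$

*What a query reveals.* For $1\le k\le N$, let $g_k$ be defined like $g$, with only $j_1,\dots,j_k$ treated as hidden. Call $t$ *$k$-blocked* if either $t_{j_k}\le2\delta$ or at least $1/\epsilon$ coordinates of $t$ exceed $2\delta$.

Suppose $t$ is $k$-blocked. For all $t'$ near $t$, the function $H(\cdot,t')$ is increasing on $s\ge(k+1)\Delta$. Indeed, all terms other than $-s$ are nondecreasing in $s$. A slope of at least $2$ is supplied by (P3) in the first case, and by the $\eta$-terms in the second.

The same argument applies to the function defining $g_k$. Both minima may therefore be restricted to $s\le(k+1)\Delta$, where the two functions agree by (P1). Hence
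$$g=g_k\ \text{ near }t,\qquad g(t)\ge-(k+1)\Delta\ge-1/4 .\tag{8}$$

*Conclusion.* Run the method with its $k$th query answered using $g_k$ in place of $g$, and regard its output as the $N$th point. The $k$th point is independent of $j_k$. It therefore fails to be $k$-blocked with probability at most
$$\frac{1/\epsilon}{2N/\epsilon}=\frac1{2N}.$$

With probability at least $1/2$, the $k$th point is $k$-blocked for every $k\le N$. On this event, (8) shows that the run coincides with the run on $f$, and that its error is at least $Lm/32$. The expected error is thus at least $Lm/64$. By averaging, the same holds for some fixed choice of hidden indices. ∎

**Proof of (iii)⇒(i) in Theorem 3.** Apply Theorem 4, taking $X$ to be the box with endpoints $a,b$ in each coordinate. This gives
$$B'\ge\frac{T^2m}{64(T+1)D_\varphi(b,a)}.$$
Since $\varphi''$ is continuous and positive, $m/\delta\to(b-a)^2\varphi''(a)$ as $T\to\infty$. Hence
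$$B'\ge\frac{\varphi''(a)(b-a)^2}{1280\,D_\varphi(b,a)}.$$
Take the supremum over $a\ne b$. ∎

**Proof of Corollary 5.**

1. For $\varphi=-\log t$, take $a=1$ and $b=1+\delta^{-1/2}$. For $t\in[0,1]$ we have $(1+t\delta^{-1/2})^2\le2(\delta+t)/\delta$, so $m\ge1/2$. Also $D_\varphi(b,a)\le\delta^{-1/2}$. By Theorem 4, the error is at least
$$\frac{\sqrt\delta}{128(T+1)}\,LD_\phi(x^\star,x_0).$$

2. Take $a=\delta$ and $b=1+\delta$. Then $m=\delta^{\gamma-1}$ and $D_\varphi(b,a)\le1/(\gamma-1)$, which gives the lower bound. Conversely,
$$\varphi''((1-\theta)x+\theta z)\le\theta^{\gamma-2}\varphi''(z).$$
Taylor's formula then gives triangle scaling with exponent $\gamma$, so the upper bound of [6] applies.

3. Let $P_j$ be the orthonormal Legendre polynomials on $[0,1]$, so that $P_j(0)^2=2j+1$. The polynomial $s=\sum_{j<p/2}P_j(0)P_j$ satisfies $s(0)=\int_0^1s^2=p^2/4$. Take $\varphi''=s^2+\epsilon$, with $\epsilon>0$ small enough that $D_\varphi(1,0)\le\int_0^1s^2$. Then $K(\varphi)\ge p^2/4$, and Theorem 3 gives $400B^2\ge p^2/5120$. ∎
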